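\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SC}{\mathcal{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title[Remainders in the Tauberian theorem for operators]{Remainders and Schatten classes in the Wiener Tauberian theorem for operators and functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
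We strengthen the Tauberian theorems of Luef and Skrettingland to an inequality for singular values and decreasing rearrangements. For a class of kernels containing the Gaussians we find the critical exponent in the Schatten class version of these theorems. For Toeplitz operators with bounded symbols on the Bargmann-Fock space we also settle the endpoint. For $1\le p,q<\infty$, a Berezin transform in $L^p$ forces the operator into $\SC^q$ if and only if $q>2p$ or $(p,q)=(1,2)$. The obstruction at $q=2p$ is a Besicovitch set. Finally, we show that if the symbol is bounded by $1$ and its Berezin transform by $\eps$, then the largest possible operator norm is $\eps^{1/2}(\log 1/\eps)^{(2d-1)/4+o(1)}$, where $d$ is the complex dimension.
\end{abstract}
\maketitle

\section{Introduction}

Wiener's Tauberian theorem transfers information from one average of a bounded function to all of its averages. In Werner's quantum harmonic analysis \cite{W}, the averaged object and the averaging kernel may each be a function on $\R^{2d}$ or an operator on $L^2(\R^d)$. Luef and Skrettingland \cite{LS} proved that the Tauberian theorem holds in all of these cases. In this paper we ask how much decay is transferred.

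It is convenient to treat functions and operators together, as the two \emph{types} of \emph{elements}. According to the type, $\LL^p$ denotes $L^p(\R^{2d})$ or the Schatten class $\SC^p$, where $\SC^\infty$ consists of all bounded operators. Likewise $\widehat X$ denotes the symplectic Fourier transform or the Fourier-Wigner transform. The convolution $X\star S$ is a function if $X$ and $S$ have the same type, and an operator otherwise. A \emph{kernel} is an element $S\in\LL^1$, and it is \emph{regular} if $\widehat S$ has no zeros. An element \emph{vanishes at infinity} if it is a function in $C_0(\R^{2d})$ or a compact operator. The two main theorems of \cite{LS} then read as follows, with $\mathbf 1$ the constant function or the identity operator.

\begin{thm*}[Luef and Skrettingland]
Let $X\in\LL^\infty$, $A\in\C$, and let $S$ be a regular kernel. If $X\star S-A\widehat S(0)\mathbf 1$ vanishes at infinity, then so does $X\star T-A\widehat T(0)\mathbf 1$ for every kernel $T$.
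\end{thm*}

Replacing $X$ by $X-A\mathbf 1$, we will always take $A=0$. Fulsche, Luef and Werner \cite{FLW} extended the theorem to abelian phase spaces and added versions for limit operators and uniform versions. Wendt \cite{We} gave a version for group actions on von Neumann algebras. These results are qualitative. In the quantitative direction, the last section of \cite{LS} shows that compactness cannot be replaced by membership in $\SC^p$ for $p\le2$.

Our first result attaches a remainder to the theorem. Let $\mu_t(Y)$, $t>0$, be the decreasing rearrangement of a function $Y$, or the singular value function of an operator $Y$. Put $\bar\mu_t(Y)=\frac1t\int_0^t\mu_s(Y)\,ds$. For kernels $S$ and $T$ define
\[
\omega_{S,T}(\eps)=\inf_G\big(\|T-G\star S\|_1+\eps\|G\|_1\big),
\]
where $G$ runs over the kernels for which $G\star S$ has the type of $T$.

\begin{thm}[Tauberian theorem with remainder]\label{thm:A}
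Let $S$ be a regular kernel and $T$ any kernel. Then $\omega_{S,T}(\eps)\to0$ as $\eps\to0$, and every $X$ with $\|X\|_\infty\le1$ satisfies
\begin{equation}\label{eq:A}
\bar\mu_t(X\star T)\le\omega_{S,T}\big(\bar\mu_t(X\star S)\big)\quad\text{for all }t>0.
\end{equation}
If $S$ and $T$ have the same type, then $\omega_{S,T}$ is optimal: with $X$ of that type,
\begin{equation}\label{eq:Aopt}
\omega_{S,T}(\eps)=\sup\{\|X\star T\|_\infty:\|X\|_\infty\le1,\ \|X\star S\|_\infty\le\eps\}.
\end{equation}
\end{thm}

Letting $t\to\infty$ recovers the theorem of \cite{LS}. The proof of Theorem \ref{thm:A} is short, and our main work is to find the true size of the remainder. We call $X$ a \emph{Schwartz element} if $\widehat X$ is a Schwartz function. A regular Schwartz kernel $S$ is \emph{tame} if
\[
|\partial^\alpha\widehat S|\le C_{\alpha,\eta}|\widehat S|^{1-\eta}\quad\text{for all multi-indices $\alpha$ and all }\eta>0.
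\]
Gaussians of either type are tame.

\begin{thm}[Tauberian theorem for Schatten classes]\label{thm:B}
Let $S$ be a tame kernel, let $T\neq0$ be a Schwartz kernel, and put
\[
\theta=\sup\{\tau\in[0,1]:|\widehat T|/|\widehat S|^{\tau}\text{ is bounded}\}.
\]
Let $1\le p,q<\infty$. For $X$ of either fixed type, the implication
\begin{equation}\label{eq:impl}
X\in\LL^\infty\text{ and }X\star S\in\LL^p\quad\Longrightarrow\quad X\star T\in\LL^q
\end{equation}
is true if $\theta q>p$ and false if $\theta q<p$.
\end{thm}

The principal application in \cite{LS} concerns Toeplitz operators. Let $\varphi_0(t)=2^{d/4}e^{-\pi|t|^2}$ and $\gamma(z)=e^{-\pi|z|^2}$. For $f\in L^\infty(\R^{2d})$ put
\[
\A_f=f\star(\varphi_0\otimes\varphi_0),\qquad \tilde f=f\ast\gamma .
\]
Up to a reflection of the variable, $\A_f$ is unitarily equivalent to the Toeplitz operator with symbol $f$ on the Bargmann-Fock space over $\C^d$, and $\tilde f$ is its Berezin transform \cite[Sec.~3]{LS}. Here the Tauberian theorem gives the result of Engli\v s \cite{E} that $\A_f$ is compact when $\tilde f\in C_0$. For this pair of kernels we determine the whole range of exponents.

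\begin{thm}\label{thm:C}
Let $1\le p,q<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\A_f\in\SC^q$ for every $f\in L^\infty(\R^{2d})$ with $\tilde f\in L^p(\R^{2d})$.
\item Either $q>2p$, or $p=1$ and $q=2$.
\end{enumerate}
\end{thm}

For the operator norm we find the optimal power of $\eps$ and the optimal power of the logarithm.

\begin{thm}\label{thm:D}
Let $\Omega(\eps)=\sup\{\|\A_f\|_\infty:\|f\|_\infty\le1,\ \|\tilde f\|_\infty\le\eps\}$. For every $\eta>0$ and $0<\eps\le\frac12$,
\[
c_d\,\sqrt\eps\,\Big(\log\frac1\eps\Big)^{\frac{2d-1}4}\le\Omega(\eps)\le C_{d,\eta}\,\sqrt\eps\,\Big(\log\frac1\eps\Big)^{\frac{2d-1}4+\eta}.
\]
\end{thm}

We do not know whether $\eta=0$ is admissible. Nor do we decide the case $\theta q=p$ of Theorem \ref{thm:B} for general kernels.

For $f\ge0$ it is known that $\A_f\in\SC^p$ if and only if $\tilde f\in L^p$ \cite{IZ}, so the loss in Theorem \ref{thm:C} is caused by cancellation. For general, possibly unbounded, symbols, the Schatten class criteria of Bauer, Coburn and Isralowitz \cite{BCI} and of Dewage and Mitkovski \cite{DM} use the heat transform of $f$ at less than half the time that defines $\tilde f$. At exactly half that time, Looi \cite{Lo} and Virtanen \cite{V} showed that the expected boundedness and Schatten class criteria fail, except for $\SC^2$. Our hypotheses involve only $\tilde f$ and the Tauberian condition $f\in L^\infty$.

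Several of our tools are borrowed. Approximate division by $\widehat S$ is the standard method of Tauberian remainder theory \cite{G}, and the exponent $2p$ is the one suggested by logarithmic convexity of the heat flow. The use of a Besicovitch set to disprove an endpoint estimate goes back to Fefferman \cite{Fe}, and our family of lines is essentially that of Keich \cite{Ke}. The upper bound in Theorem \ref{thm:D} adapts the Fourier method for distance sets \cite{Fa} and the usual pigeonholing of a measure at several scales.

\subsection{Notations and conventions}
We write $n=2d$ and $\|\cdot\|_p$ for the norm of $\LL^p$. Norms of vectors in $L^2(\R^d)$ carry no subscript. The symplectic form is $\sigma(z,w)=Jz\cdot w$, where $J(z_1,z_2)=(z_2,-z_1)$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ may depend on the dimension, on fixed kernels and on fixed exponents.

\section{Preliminaries}

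\subsection{Convolutions and Fourier transforms}
We recall the facts we need from \cite{W} and \cite[Sec.~2]{LS}. The unitary operators
$U_z\psi(t)=e^{-\pi iz_1\cdot z_2}e^{2\pi iz_2\cdot t}\psi(t-z_1)$ satisfy $U_zU_w=e^{\pi i\sigma(z,w)}U_{z+w}$. Translation is given by $\alpha_z(f)=f(\cdot-z)$ for functions and $\alpha_z(R)=U_zRU_z^*$ for operators. For two functions, $\star$ is the usual convolution. Otherwise
\[
f\star R=R\star f=\int f(z)\alpha_z(R)\,dz,\qquad R\star S(z)=\operatorname{tr}\big(R\,\alpha_z(\check S)\big),
\]
where $\check S$ is $S$ conjugated by the parity operator. Convolution is commutative and associative, commutes with translations, and satisfies $\|X\star S\|_p\le\|X\|_p\|S\|_1$. The Fourier transforms are
\[
\widehat f(\zeta)=\int f(z)e^{-2\pi i\sigma(\zeta,z)}dz,\qquad \widehat R(\zeta)=\operatorname{tr}(U_{-\zeta}R).
\]
They are unitary from $\LL^2$ onto $L^2(\R^n)$ and extend to tempered distributions. We have $\widehat{X\star S}=\widehat X\widehat S$, $\widehat\gamma=\gamma$ and $\widehat{\varphi_0\otimes\varphi_0}=\gamma^{1/2}$. The inversion formulas, which for operators read $R=\int\widehat R(\zeta)U_\zeta\,d\zeta$, give $\|X\|_\infty\le\|\widehat X\|_1$.

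Schwartz elements embed continuously in every $\LL^p$; see \cite{KKW} for operators. Hence there is $m_0=m_0(d)$ such that, for $1\le p\le\infty$,
\begin{equation}\label{eq:schwartz}
\|X\|_p\lesssim\NN(\widehat X):=\max_{|\alpha|\le m_0}\sup_\zeta\,(1+|\zeta|)^{m_0}|\partial^\alpha\widehat X(\zeta)|.
\end{equation}

\subsection{Rearrangements}
For elements of both types one has the standard formula (see \cite{FK})
\begin{equation}\label{eq:K}
\bar\mu_t(Y)=\inf\{t^{-1}\|Y_1\|_1+\|Y_2\|_\infty:Y=Y_1+Y_2\}.
\end{equation}
In particular $\bar\mu_t$ is a norm. Moreover $\mu_t(Y)\le\bar\mu_t(Y)\le t^{-1/p}\|Y\|_p$, and $\bar\mu_t(Y)\to\|Y\|_\infty$ as $t\to0$. A bounded operator, or a bounded uniformly continuous function, vanishes at infinity if and only if $\bar\mu_t(Y)\to0$ as $t\to\infty$.

\subsection{Coherent states and wave packets}
Let $k_z=U_z\varphi_0$. Then $\int k_z\otimes k_z\,dz$ is the identity, and
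\begin{equation}\label{eq:coh}
\inner{U_\zeta k_z}{k_w}=e^{\pi i\sigma(z,w)}e^{\pi i\sigma(\zeta,z+w)}e^{-\pi|\zeta+z-w|^2/2}.
\end{equation}
Since $\A_f=\int f(y)\,k_y\otimes k_y\,dy$, it follows that
\begin{equation}\label{eq:matrix}
\inner{\A_fk_z}{k_w}=e^{-\pi|z-w|^2/4}\int f(y)e^{\pi iJ(z-w)\cdot y}\,\gamma\Big(y-\frac{z+w}2\Big)dy .
\end{equation}
The counterexamples in Sections \ref{sec:end} and \ref{sec:log} are built from the following functions.

\begin{lem}\label{lem:packet}
Let $e\in\R^n$ be a unit vector, $r>0$, and $b$ a Schwartz function on $e^\perp$. Let $a$ be holomorphic on a strip $-\eta<\operatorname{Im}\zeta<1+\eta$, with $|a(\zeta)|\le Ce^{-(\operatorname{Re}\zeta)^2}$. For $0\le\tau\le1$ put
\[
P^\tau(y)=a(e\cdot y/r+i\tau)\,b\big(y-(e\cdot y)e\big),\qquad f(y)=e^{2\pi ir e\cdot y}P^0(y).
\]
Then $f$ is a Schwartz function, and
\[
|\tilde f|=e^{-\pi r^2}|P^1\ast\gamma|,\qquad \|\A_fk_z\|\ge e^{-\pi r^2/2}\,\big|(P^{1/2}\ast\gamma)(z-\tfrac r2Je)\big| .
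\]
\end{lem}

\begin{proof}
Cauchy's estimates show that $f$ is Schwartz. Completing the square and shifting the contour in the direction $e$, we get
\[
\big(e^{2\pi i\tau re\cdot y}P^0\big)\ast\gamma=e^{-\pi\tau^2r^2}e^{2\pi i\tau re\cdot y}\,(P^\tau\ast\gamma).
\]
The case $\tau=1$ is the first formula. For the second, take $w=z-rJe$ in \eqref{eq:matrix}, so that $J(z-w)=-re$, and use the case $\tau=1/2$.
\end{proof}

\section{A Tauberian theorem with remainder}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We first show that the elements $G\star S$ are dense among the kernels of each type. If $S$ is an operator, this is Werner's approximation theorem \cite{W}, which states that for regular $S$ the set $L^1\star S$ is dense in $\SC^1$ and $\SC^1\star S$ is dense in $L^1$. If $S$ is a function, then $L^1\star S$ is dense in $L^1$ by Wiener's theorem. Also $\SC^1\star S$ contains $L^1\star\big((\varphi_0\otimes\varphi_0)\star S\big)$, which is dense in $\SC^1$ by Werner's theorem. Hence $\omega_{S,T}(\eps)\to0$.

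By \eqref{eq:K} and Young's inequality, $\bar\mu_t(G\star Y)\le\|G\|_1\bar\mu_t(Y)$. The decomposition
\[
X\star T=X\star(T-G\star S)+G\star(X\star S)
\]
therefore gives $\bar\mu_t(X\star T)\le\|T-G\star S\|_1+\|G\|_1\bar\mu_t(X\star S)$. Taking the infimum over $G$ proves \eqref{eq:A}.

Letting $t\to0$ gives the inequality $\ge$ in \eqref{eq:Aopt}. For the converse, note that $V\mapsto\omega_{S,V}(\eps)$ is a seminorm on the kernels of the type of $S$. By the Hahn-Banach theorem there is a linear functional $\lambda$ with $|\lambda(V)|\le\omega_{S,V}(\eps)\le\|V\|_1$ and $\lambda(T)=\omega_{S,T}(\eps)$. By duality, $\lambda(V)=X\star V(0)$ for some $X$ of the same type with $\|X\|_\infty\le1$. For $G\in L^1(\R^n)$ we have
\[
|G\ast(X\star S)(0)|=|\lambda(G\star S)|\le\eps\|G\|_1.
\]
Thus $\|X\star S\|_\infty\le\eps$, while $X\star T(0)=\omega_{S,T}(\eps)$.
\end{proof}

\section{A Tauberian theorem for Schatten classes}

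In this section $S$, $T$ and $\theta$ are as in Theorem \ref{thm:B}. We put $w=|\widehat S|$ and normalize $S$ so that $w\le1$. Let $\eta>0$. Since $\widehat S$ is Schwartz,
\begin{equation}\label{eq:w1}
1+|\zeta|\lesssim w(\zeta)^{-\eta}.
\end{equation}
Tameness shows that $w^\eta$ has bounded gradient, so
\begin{equation}\label{eq:w2}
w(\zeta')\lesssim w(\zeta)\quad\text{if }|\zeta'-\zeta|\le w(\zeta)^\eta .
\end{equation}

\begin{lem}\label{lem:holder}
If $0<\tau<\theta$, then $\omega_{S,T}(\eps)\lesssim\eps^\tau$.
\end{lem}

\begin{proof}
Let $\tau'<\theta$ and $k>|\alpha|$. Taylor's formula on the ball $B$ with centre $\zeta$ and radius $\rho=w(\zeta)^\eta$, together with \eqref{eq:w2}, gives
\[
|\partial^\alpha\widehat T(\zeta)|\lesssim\rho^{-|\alpha|}\sup_B|\widehat T|+\rho^{k-|\alpha|}\|\nabla^k\widehat T\|_\infty\lesssim w(\zeta)^{\tau'-\eta|\alpha|}+w(\zeta)^{\eta(k-|\alpha|)} .
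\]
Taking $\eta$ small and then $k$ large, we see that $|\partial^\alpha\widehat T|\lesssim w^{\tau'}$ for all $\alpha$ and all $\tau'<\theta$. By tameness and the chain rule,
$|\partial^\alpha(w^2+\eps^2)^{-1}|\lesssim w^{-\eta}(w^2+\eps^2)^{-1}$ for every $\eta>0$, uniformly in $\eps$. Define kernels $G$ and $E$ of the appropriate types by
\[
\widehat G=\frac{\widehat T\,\overline{\widehat S}}{w^2+\eps^2},\qquad\widehat E=\frac{\eps^2\,\widehat T}{w^2+\eps^2},
\]
so that $T=G\star S+E$. The bounds above and \eqref{eq:w1} give
\[
\NN(\widehat G)\lesssim\sup\frac{w^{1+\tau}}{w^2+\eps^2}\le\eps^{\tau-1},\qquad\NN(\widehat E)\lesssim\sup\frac{\eps^2w^{\tau}}{w^2+\eps^2}\le\eps^{\tau}.
\]
Now apply \eqref{eq:schwartz}.
\end{proof}

For the negative results we turn \eqref{eq:impl} into an inequality. A related combination of the closed graph theorem with translations is used in \cite{V}.

\begin{lem}\label{lem:closed}
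Suppose that \eqref{eq:impl} holds for all $X$ of a given type. Then
\[
\|X\star T\|_q^q\lesssim\|X\star S\|_p^p
\]
for all Schwartz elements $X$ of that type with $\|X\|_\infty\le1$ and $\|X\star S\|_p\le1$.
\end{lem}

\begin{proof}
The space $\{X\in\LL^\infty:X\star S\in\LL^p\}$ is complete in the norm $\|X\|_\infty+\|X\star S\|_p$. By the closed graph theorem,
\begin{equation}\label{eq:cg}
\|X\star T\|_q\le C(\|X\|_\infty+\|X\star S\|_p).
\end{equation}
For a Schwartz element $Y$, an integer $K\geq 1$ and $1\le s\le\infty$, we have
\[
\Big\|\sum_{k=1}^K\alpha_{kz}(Y)\Big\|_s\to K^{1/s}\|Y\|_s\quad\text{as }|z|\to\infty .
\]
Indeed, by approximation we may assume that $Y$ has compact support or finite rank. In the first case the supports are eventually disjoint. In the second, the ranges of the translates become asymptotically orthogonal because $U_z\to0$ weakly, and the same holds for their adjoints.

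Given $X\ne0$ as in the lemma, let $K=\lfloor\|X\star S\|_p^{-p}\rfloor\ge\frac12\|X\star S\|_p^{-p}$. Apply \eqref{eq:cg} to $\sum_{k=1}^K\alpha_{kz}(X)$ and let $|z|\to\infty$. This gives $K^{1/q}\|X\star T\|_q\le2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Suppose that $\theta q>p$, and choose $\tau<\theta$ with $\tau q>p$. If $\|X\|_\infty\le1$ and $X\star S\in\LL^p$, then Theorem \ref{thm:A} and Lemma \ref{lem:holder} show that $\mu_t(X\star T)$ is bounded and is $O(t^{-\tau/p})$. Hence $X\star T\in\LL^q$.

Conversely, assume \eqref{eq:impl}. We must show that $\theta\ge p/q$. Applying Lemma \ref{lem:closed} to $\delta X$, where $X\star T\neq0$ and $\delta\to0$, gives $q\ge p$.

Fix a small $\eta>0$ and an integer $k\ge2/\eta$. Choose $\chi\in C_c^\infty$, supported in the unit ball, with integral $1$ and with vanishing moments of orders $1,\dots,k-1$. Let $\zeta_0$ be a point where $w_0=w(\zeta_0)$ is small, and define $X$ by
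\[
\widehat X(\zeta)=\|\chi\|_1^{-1}\,w_0^{-n\eta}\,\chi\big(w_0^{-\eta}(\zeta-\zeta_0)\big).
\]
Then $\|X\|_\infty\le1$. By tameness and \eqref{eq:schwartz}, \eqref{eq:w1}, \eqref{eq:w2}, we have $\|X\star S\|_p\lesssim w_0^{1-C_0\eta}$ with $C_0=n+m_0+2$. In particular Lemma \ref{lem:closed} applies when $w_0$ is small enough.

Let $\Psi$ be the element of the type of $X\star T$ whose transform is a fixed bump function, equal to $1$ on the unit ball, translated to $\zeta_0$. With $q'$ the conjugate exponent, $\|\Psi\|_{q'}\lesssim w_0^{-\eta}$. Taylor's formula, Plancherel's theorem and H\"older's inequality give
\[
|\widehat T(\zeta_0)|\lesssim w_0^2+\Big|\int\widehat X\widehat T\Big|\le w_0^2+\|X\star T\|_q\|\Psi\|_{q'}\lesssim w_0^2+w_0^{(1-C_0\eta)p/q-\eta}.
\]
As $\eta$ is arbitrary and $p/q\le1$, we conclude that $\theta\ge p/q$.
\end{proof}

\subsection{Consequences for localization and Toeplitz operators}

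\begin{exmp}
\begin{enumerate}
\item Let $S=\varphi_0\otimes\varphi_0$ and $T=\varphi\otimes\varphi$ for a Hermite function $\varphi$. Then $\widehat T/\widehat S$ is a polynomial, so $\theta=1$. Thus if a bounded symbol has its Toeplitz operator in $\SC^p$, its Toeplitz operators on all true polyanalytic Bargmann-Fock spaces lie in $\SC^q$ for every $q>p$.
\item Take instead $\varphi(t)=\lambda^{d/4}\varphi_0(\sqrt\lambda\,t)$ with $\lambda\ge1$. Then $\theta=1/\lambda$. Dilating the window of a localization operator in this way moves the critical Schatten exponent from $p$ to $\lambda p$.
\item Let $S=\gamma$ and let $T$ be the function with $\widehat T(\zeta)=\exp(-\sqrt{1+|\zeta|^2})$, so that $\theta=0$. For all finite $p$ and $q$ there is then a bounded operator $R$ with $R\star\gamma\in\SC^p$ and $R\star T\notin\SC^q$. This extends the counterexample of \cite{LS} from $p=q\le2$ to all exponents.
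\end{enumerate}
\end{exmp}

\section{The endpoint exponent for Toeplitz operators}\label{sec:end}

For $S=\gamma$ and $T=\varphi_0\otimes\varphi_0$ we have $\theta=1/2$. By Theorem \ref{thm:B}, only the case $q=2p$ of Theorem \ref{thm:C} remains. It is settled by Propositions \ref{prop:one} and \ref{prop:kakeya}.

\begin{prop}\label{prop:one}
If $f\in L^\infty$ and $\tilde f\in L^1$, then $\A_f\in\SC^2$.
\end{prop}

\begin{proof}
The transform $\widehat f\gamma$ of $\tilde f$ is continuous, so the distribution $\widehat f$ is a continuous function. Let $\phi\in C_c^\infty$ be nonnegative and equal to $1$ near $0$, and define $f_R$ by $\widehat{f_R}=\phi(\cdot/R)\widehat f$. Then $f_R\in L^2$ and $\|f_R\|_\infty\lesssim\|f\|_\infty$. Since $\tilde f\in L^1\cap L^\infty\subset L^2$,
\[
\int\phi(\zeta/R)|\widehat f(\zeta)|^2\gamma(\zeta)\,d\zeta=\int\tilde f\,\overline{f_R}\lesssim\|\tilde f\|_1\|f\|_\infty .
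\]
By Fatou's lemma, $\widehat{\A_f}=\widehat f\gamma^{1/2}$ belongs to $L^2$.
\end{proof}

\subsection{A Besicovitch family of lines}
We need thin tubes that overlap heavily above an interval, together with a bound for their overlap along the whole line.

\begin{lem}\label{lem:lines}
Let $N\ge2$ and $\delta=2^{-N}$. There is a family of affine functions $L_j:\R\to\R$ with distinct slopes, with between $1/(2\delta)$ and $1/\delta$ members, that has the following properties.
\begin{enumerate}[(a)]
\item For $0\le x\le\frac12$, the set $\bigcup_j[L_j(x)-\delta,L_j(x)+\delta]$ has measure at most $C/N$.
\item For each $j$, the function $\nu_j(x)=\#\{k:|L_k(x)-L_j(x)|\le2\delta\}$ satisfies $\int_\R\log\nu_j(x)\,dx\le C\log N$.
\end{enumerate}
Here $C$ is an absolute constant.
\end{lem}

\begin{proof}
For $j=(j_1,\dots,j_N)\in\{0,1\}^N$ let $L_j(x)=\sum_{i=1}^Nj_i2^{-i}(x-i/N)$. The slopes $s_j$ are distinct multiples of $\delta$.

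Let $0\le x\le\frac12$ and $h=\lfloor Nx\rfloor$. Two functions $L_j$ with the same first $h$ digits differ at $x$ by at most $\sum_{i>h}2^{-i}(i-h)/N=2^{1-h}/N$. The set in (a) is thus covered by $2^h$ intervals of length $2^{1-h}/N+2\delta$. Since $h\le N/2$, this proves (a).

If $|s_j-s_k|=l\delta$ with $l\geq 1$, then $I_{jk}=\{x:|L_j(x)-L_k(x)|\le2\delta\}$ is an interval of length $4/l$. Summing over $k$ gives $\int(\nu_j-1)\le8N$. Let $i$ be the first position where $j$ and $k$ differ. Then
\[
\big|L_j(x)-L_k(x)-(s_j-s_k)(x-i/N)\big|\le2^{1-i}/N .
\]
If $l\delta\ge2^{-i}/N$, it follows that $I_{jk}\subset[-4,5]$. Call the remaining pairs exceptional.

For given $i$ and $l$ there are at most $2^il$ ordered pairs $(j,k)$, because the two slopes lie on opposite sides of the midpoint of one of $2^{i-1}$ dyadic intervals. The intervals of the exceptional pairs therefore have total length at most
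\[
\sum_{i=1}^N\ \sum_{1\le l<2^{N-i}/N}2^il\cdot\frac4l\le4\cdot2^N .
\]
So for at least half of the indices $j$, the exceptional intervals $I_{jk}$ have total length at most $8$. We keep only these indices, which can only decrease the functions $\nu_j$. Jensen's inequality on $[-4,5]$, and $\log\nu_j\le\nu_j-1$ elsewhere, give $\int\log\nu_j\le9\log(1+8N/9)+8$.
\end{proof}

\subsection{The counterexample}
By Lemma \ref{lem:packet}, the symbol, the operator and the Berezin transform depend on the profile $a$ along the lines $\operatorname{Im}\zeta=0$, $\frac12$ and $1$ respectively. We choose profiles that cancel the overlap of the tubes on the two outer lines but not on the middle one.

\begin{prop}\label{prop:kakeya}
For every $1<p<\infty$ there is $f\in L^\infty(\R^n)$ with $\tilde f\in L^p$ and $\A_f\notin\SC^{2p}$.
\end{prop}

\begin{proof}
Suppose not. Jensen's inequality for the spectral measures of $\A_f^*\A_f$ gives $\|\A_f\|_{2p}^{2p}\ge\int\|\A_fk_z\|^{2p}dz$. By Lemma \ref{lem:closed}, there is then $C_1$ such that
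\begin{equation}\label{eq:assume}
\int\|\A_fk_z\|^{2p}dz\le C_1\|\tilde f\|_p^p
\end{equation}
for all Schwartz functions $f$ with $\|f\|_\infty\le1$ and $\|\tilde f\|_p\le1$. Fix $0<\ell<1$ and $N$, and take the lines of Lemma \ref{lem:lines}. The constants below do not depend on $\ell$ or $N$.

\emph{Step 1: the profiles.} The function $\log\nu_j(x/\ell)$ is a compactly supported step function. Choose a continuous, compactly supported majorant $h_j$ of it with $\int h_j\le C\ell\log N+1$. For $\operatorname{Im}\zeta>-\eta$ let
\[
O_j(\zeta)=\exp\Big(-\frac i\pi\int\frac{h_j(t)}{\zeta+i\eta-t}\,dt\Big).
\]
Then $-\log|O_j|$ is the Poisson integral of $h_j$ at height $\operatorname{Im}\zeta+\eta$. Hence $|O_j|\le1$ and $|O_j(x+i/2)|\ge\exp(-\frac2\pi\int h_j)$. For $\eta$ small enough we also have $|O_j(x)|\le2e^{-h_j(x)}$ for all real $x$. The function
\[
a_j(\zeta)=O_j(\zeta)\,\overline{O_j(\bar\zeta+i)}\,e^{-\pi\zeta^2}
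\]
is admissible in Lemma \ref{lem:packet}. For an absolute constant $C_2$ it satisfies
\begin{align}
|a_j(x)|+|a_j(x+i)|&\lesssim e^{-\pi x^2}/\nu_j(x/\ell)&&\text{for }x\in\R,\label{eq:outer}\\
|a_j(x+i/2)|&\gtrsim N^{-C_2\ell}&&\text{for }0\le x\le1.\label{eq:middle}
\end{align}

Let $\chi\in C_c^\infty((-1,1))$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$. On $\R^2$ define
\[
\chi_j(x,t)=\chi\big((t-L_j(x/\ell))/\delta\big),\qquad H_j^\tau(x,t)=a_j(x+i\tau)\chi_j(x,t).
\]
If exactly $M$ of the functions $\chi_j$ are nonzero at $(x,t)$, then $\nu_j(x/\ell)\ge M$ for each of them. By \eqref{eq:outer}, both $\sum_j|H_j^0|$ and $\sum_j|H_j^1|$ are therefore bounded by an absolute constant. Also $\int\sum_j|H^1_j|\lesssim1$, since there are at most $1/\delta$ tubes. Thus
\begin{equation}\label{eq:small}
\Big\|\sum_j|H_j^0|\Big\|_\infty\lesssim1,\qquad\int\Big(\sum_j|H_j^1|\Big)^p\lesssim1 .
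\end{equation}
For $0\le x\le\ell/2$, the function $t\mapsto\sum_j\chi_j(x,t)^2$ has integral at least $1/2$ and is supported in a set of measure at most $C/N$. H\"older's inequality and \eqref{eq:middle} give
\begin{equation}\label{eq:large}
\int\Big(\sum_j|H_j^{1/2}|^2\Big)^p\gtrsim\ell\,N^{p-1-2pC_2\ell}.
\end{equation}

\emph{Step 2: transfer to phase space.} Write $L_j(x/\ell)=\beta_jx+b_j$. Fix a unit vector $e\in\R^n$, and let $y'$ be the component of $y$ orthogonal to $e$ and $Je$. For small $\kappa>0$ put $e_j=\cos(\kappa\beta_j)e+\sin(\kappa\beta_j)Je$ and
\[
Q_j^\tau(y)=a_j(e_j\cdot y+i\tau)\,\chi\Big(\frac{\kappa^{-1}Je_j\cdot y-b_j}\delta\Big)e^{-|y'|^2},\qquad B=\Big\|\sum_j|Q_j^0|\Big\|_\infty .
\]
Let $f_j$ be the wave packet of Lemma \ref{lem:packet} with direction $e_j$ and $P_j^\tau(y)=Q_j^\tau(y/r)$. For large $r$, the inequality \eqref{eq:assume} applies to $f=B^{-1}\sum_j\pm f_j$ with any choice of signs. By Jensen's inequality, the average of $\|\sum_j\pm\A_{f_j}k_z\|^{2p}$ over all signs is at least $(\sum_j\|\A_{f_j}k_z\|^2)^p$. Lemma \ref{lem:packet} now gives, after the factor $e^{-\pi pr^2}$ is cancelled,
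\[
\int\Big(\sum_j|(P_j^{1/2}\ast\gamma)(z-\tfrac r2Je_j)|^2\Big)^pdz\le C_1B^p\int\Big(\sum_j|P_j^1\ast\gamma|\Big)^pdz .
\]
Substitute $z=ry$ and let $r\to\infty$. The rescaled Gaussians form an approximate identity, so
\begin{equation}\label{eq:limit}
\int\Big(\sum_j|Q_j^{1/2}(y-\tfrac12Je_j)|^2\Big)^pdy\le C_1B^p\int\Big(\sum_j|Q_j^1(y)|\Big)^pdy .
\end{equation}

On the left, translate $y$ by $\frac12Je$. On both sides, write $y=xe+\kappa tJe+y'$ and cancel the Jacobian $\kappa$. As $\kappa\to0$, the linear forms $e_j\cdot y$ and $\kappa^{-1}Je_j\cdot y$ converge to $x$ and $t-\beta_jx$. The remaining shift $\frac12(Je-Je_j)$ changes both forms by $O(\kappa)$. So the functions in \eqref{eq:limit} and in the definition of $B$ converge in the Schwartz space to $H_j^\tau(x,t)e^{-|y'|^2}$. We obtain
\[
\int\Big(\sum_j|H_j^{1/2}|^2\Big)^p\lesssim\Big\|\sum_j|H_j^0|\Big\|_\infty^p\int\Big(\sum_j|H_j^1|\Big)^p .
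\]
Choose $\ell$ with $2pC_2\ell<p-1$ and let $N\to\infty$. This contradicts \eqref{eq:small} and \eqref{eq:large}.
\end{proof}

\section{The remainder for the Berezin transform}\label{sec:log}

We now prove Theorem \ref{thm:D}. Since $\eps\le\Omega(\eps)\le1$, we may assume that $\eps=e^{-\pi r^2}$ with $r$ large. The claim is that
\[
\sqrt\eps\,r^{(n-1)/2}\lesssim\Omega(\eps)\lesssim\sqrt\eps\,r^{(n-1)/2+\eta}\quad\text{for every }\eta>0.
\]
No implicit constant in this section depends on $r$.

\subsection{Reduction to an annulus}
Let $M$ be the Schwartz operator with $\widehat M=m$, where
\begin{equation}\label{eq:m}
m(\zeta)=\frac1{2\cosh\big(\frac\pi2(|\zeta|^2-r^2)\big)}=\int_\R\frac{e^{\pi it(|\zeta|^2-r^2)}}{2\cosh\pi t}\,dt .
\end{equation}
A direct calculation shows that $\gamma^{1/2}=\sqrt\eps\,(1+\gamma/\eps)\,m$. Hence
\begin{equation}\label{eq:identity}
\A_f=\sqrt\eps\,\big(f+\tilde f/\eps\big)\star M .
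\end{equation}
For $u,v\in L^2(\R^d)$ put
\begin{equation}\label{eq:F}
F_{u,v}(y)=\inner{\alpha_y(M)u}{v}=\int m(\zeta)\inner{U_\zeta u}ve^{2\pi i\sigma(y,\zeta)}d\zeta .
\end{equation}
Then $\inner{(h\star M)u}v=\int hF_{u,v}$ for bounded $h$. The upper bound in Theorem \ref{thm:D} therefore follows from \eqref{eq:identity} and the next result.

\begin{prop}\label{prop:key}
For every $\eta>0$ we have $\|F_{u,v}\|_1\lesssim r^{(n-1)/2+\eta}\|u\|\|v\|$.
\end{prop}

For $g\in L^2(\R^n)$ let $u_g=\int g(z)k_z\,dz$. Then $\|u_g\|\le\|g\|_2$, and every $u$ equals $u_g$ for some $g$ with $\|g\|_2=\|u\|$. By density it suffices to consider bounded, compactly supported coefficients. For $u=u_{g_1}$ and $v=u_{g_2}$ we write
\[
F[g_1,g_2]=F_{u,v}=\iint g_1(z)\overline{g_2(w)}\,F_{k_z,k_w}\,dz\,dw .
\]
We will use two estimates. The first shows that $F[g_1,g_2]$ lives on a small set when the coefficients are concentrated. The second shows that its $L^2$ norm is small when they are spread out.

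\begin{lem}\label{lem:tube}
For $R\ge1$ let $E_R(z,w)$ be the $R^2$-neighbourhood of the segment $\{\frac{z+w}2+tJ(w-z):|t|\le R\}$. Then
\[
\|F_{k_z,k_w}\|_1\lesssim1,\qquad\int_{\R^n\setminus E_R(z,w)}|F_{k_z,k_w}|\lesssim e^{-R}.
\]
If $|z-w|\ge4r$, then $\|F_{k_z,k_w}\|_1\lesssim e^{-|z-w|}$.
\end{lem}

\begin{proof}
Let $h=w-z$ and $c=(z+w)/2$. By \eqref{eq:coh} and \eqref{eq:F},
\begin{equation}\label{eq:Fzw}
|F_{k_z,k_w}(y)|=\Big|\int m(\zeta)e^{-\pi|\zeta-h|^2/2}e^{2\pi iJ(y-c)\cdot\zeta}d\zeta\Big| .
\end{equation}
Insert the integral from \eqref{eq:m} and evaluate the Gaussian integral in $\zeta$. This gives
\[
|F_{k_z,k_w}(y)|\lesssim\int_\R e^{-\pi|t|}\exp\Big(-\frac{2\pi|y-c-tJh|^2}{1+4t^2}\Big)dt .
\]
The first two claims follow by integrating in $y$, treating $|t|\le R$ and $|t|>R$ separately. If $|h|\ge4r$, then $m(\zeta)\le e^{-3\pi|\zeta|^2/8}$ for $|\zeta|\ge|h|/2$. So \eqref{eq:Fzw} is $O(e^{-c_0|h|^2})$ for some $c_0>0$, uniformly in $y$. Use this bound on $E_R(z,w)$ with $R=|h|$, and the second claim off that set.
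\end{proof}

\begin{lem}\label{lem:L2}
Let $\|g_1\|_2,\|g_2\|_2\le1$ and put $\nu_i(L)=\sup_z\int_{|w-z|\le L}|g_i(w)|^2dw$. Then
\[
\|F[g_1,g_2]\|_2^2\lesssim\frac1r\Big(1+\sum_{L}\Big(\frac rL\Big)^{\frac{n-1}2}\sqrt{\nu_1(L)\nu_2(L)}\Big),
\]
where $L$ runs over the powers of $2$ in $[1,r]$.
\end{lem}

\begin{proof}
Let $u=u_{g_1}$, $v=u_{g_2}$ and $\Phi_u(\xi)=|\inner{U_\xi u}u|$. The function $\zeta\mapsto|\inner{U_\zeta u}v|^2$ is the convolution of $v\otimes v$ with the reflection of $u\otimes u$. Its Fourier transform therefore has modulus $\Phi_u\Phi_v$.

The Fourier transform of surface measure on the unit sphere is $O(|\xi|^{-(n-1)/2})$, see \cite[Ch.~VIII]{St}. Since $m(\zeta)\le e^{-r||\zeta|-r|}$, polar coordinates give $|\widehat{m^2}(\xi)|\lesssim r^{-1}(r/|\xi|)^{(n-1)/2}$. By \eqref{eq:F} and Parseval's identity,
\begin{equation}\label{eq:energy}
\|F_{u,v}\|_2^2=\int m^2\,|\inner{U_\zeta u}v|^2d\zeta\lesssim\frac1r\int\Big(\frac r{|\xi|}\Big)^{\frac{n-1}2}\Phi_u\Phi_v\,d\xi .
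\end{equation}

We claim that for $L\ge1$
\begin{equation}\label{eq:shells}
\int\Phi_u^2\,e^{-\pi|\xi|^2/L^2}d\xi\lesssim\nu_1(L),\qquad\int\Phi_u^2\,e^{-\pi L^2|\xi|^2}d\xi\lesssim L^{-n}\nu_1(L).
\end{equation}
By \eqref{eq:coh}, $\inner{U_\xi u}u=\int e^{-\pi|\xi-h|^2/2}\Psi_h(\xi)\,dh$, where
\[
\Psi_h(\xi)=\int g_1(z)\overline{g_1(z+h)}\,e^{\pi i\sigma(z,h)}e^{\pi i\sigma(\xi,2z+h)}dz .
\]
We apply the Cauchy-Schwarz inequality in $h$, then the bound
$e^{-\pi|\xi|^2/L^2-\pi|\xi-h|^2/2}\le e^{-|h|^2/(2L^2)}$, and then Plancherel's theorem for $\Psi_h$. The first integral in \eqref{eq:shells} is thus at most a constant times
\[
\iint|g_1(z)|^2|g_1(z+h)|^2e^{-|h|^2/(2L^2)}dz\,dh\lesssim\nu_1(L).
\]
The second estimate follows from the first by Parseval's identity, since the Fourier transform of $\Phi_u^2$ has modulus $\Phi_u^2$. The same estimates hold for $v$, with $\nu_2$ in place of $\nu_1$.

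Now split the last integral in \eqref{eq:energy}. The region $|\xi|>r/2$ contributes $O(1)$, because $\|\Phi_u\|_2=\|u\|^2\le1$ and likewise for $v$. By \eqref{eq:shells}, the shell $L/2<|\xi|\le L$ contributes at most a constant times $(r/L)^{(n-1)/2}\sqrt{\nu_1(L)\nu_2(L)}$. The shell $1/(2L)<|\xi|\le1/L$ satisfies the same bound with an extra factor $1/L$. The shells of the latter kind with $L>r$ sum to $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
\emph{Step 1: localization.} Partition $\R^n$ into cubes of side $r$. By the last claim of Lemma \ref{lem:tube} and Young's inequality, the pairs of cubes at distance more than $4r$ contribute $O(\|g_1\|_2\|g_2\|_2)$ to $\|F[g_1,g_2]\|_1$. Each cube is within distance $4r$ of boundedly many others. By the Cauchy-Schwarz inequality, we may therefore assume that $g_1$ and $g_2$ have norm $1$ and are supported in two such nearby cubes. For functions supported in these cubes, Lemma \ref{lem:tube} gives
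\begin{equation}\label{eq:trivial}
\|F[g_1,g_2]\|_1\lesssim\|g_1\|_1\|g_2\|_1\le r^n\|g_1\|_2\|g_2\|_2 .
\end{equation}

\emph{Step 2: pigeonholing.} Fix an integer $K$, on which constants may now depend. Let $R=r^{1/K}$ and $L_k=R^k$ for $0\le k\le K$. Fix a grid of cubes of side $L_k$, and let $Q_k(z)$ be the cube containing $z$. The points $z$ such that $\int_{Q_k(z)}|g_i|^2\le r^{-3n}$ for some $k$ carry $|g_i|^2$-mass $O(r^{-2n})$. By \eqref{eq:trivial} they contribute $O(1)$.

Sort the remaining points according to the dyadic sizes of the $K+1$ numbers $\int_{Q_k(z)}|g_i|^2$. This splits the rest of $g_i$ into $O((\log r)^{K+1})$ pieces. Fix one piece of each function, and call them $g_1$ and $g_2$ again. There are numbers $a_{i,k}>0$ such that
\begin{itemize}
\item $\nu_i(L)\lesssim a_{i,k}$ for $L\le L_k$;
\item $g_i$ vanishes outside at most $2/a_{i,k}$ cubes of side $L_k$.
\end{itemize}
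Put $F=F[g_1,g_2]$ and
\[
\Theta=\max_k\,(r/L_k)^{(n-1)/2}\sqrt{a_{1,k}a_{2,k}} .
\]

\emph{Step 3: comparing the two estimates.} Every $L\in[1,r]$ satisfies $L_k/R\le L\le L_k$ for some $k$, and $\log r\lesssim R$. Lemma \ref{lem:L2} therefore gives
\[
\|F\|_2^2\lesssim R^n\,r^{-1}(1+\Theta).
\]
Let $E$ be the union of the sets $E_R(z,w)$ over all $z,w$ with $g_1(z)g_2(w)\neq0$. By Lemma \ref{lem:tube}, $\int_{\R^n\setminus E}|F|\lesssim r^ne^{-R}\lesssim1$.

The set $E$ lies in a ball of radius $O(R^2r)$, so $|E|\lesssim R^{2n}r^n$. Now let $k$ attain the maximum in $\Theta$. When $z$ and $w$ range over two fixed cubes of side $L_k$, the sets $E_R(z,w)$ stay within distance $O(R^2L_k)$ of one segment of length $O(Rr)$. Hence also
\[
|E|\lesssim\frac{R^{2n}\,r\,L_k^{n-1}}{a_{1,k}a_{2,k}}=\frac{R^{2n}r^n}{\Theta^2}.
\]
By the Cauchy-Schwarz inequality,
\[
\Big(\int_E|F|\Big)^2\lesssim R^{3n}r^{n-1}(1+\Theta)\min(1,\Theta^{-2})\lesssim R^{3n}r^{n-1}.
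\]
Summing over all pairs of pieces gives the bound $(\log r)^{2K+2}\,r^{(n-1)/2+3n/(2K)}$. It remains to choose $K$ large.
\end{proof}

\begin{rem}
The upper bound in Theorem \ref{thm:D} also holds for the essential norm of $\A_f$, assuming only $\|f\|_\infty\le1$ and $\limsup_{|z|\to\infty}|\tilde f(z)|\le\eps$. Indeed, $\tilde f$ is then the sum of a function bounded by $\eps$ and a function in $C_0$. The latter contributes a compact operator to \eqref{eq:identity}.
\end{rem}

\subsection{The lower bound}
We superpose about $r^{n-1}$ wave packets along lines tangent to the sphere of radius $r/2$, so that all of them act on $\varphi_0$. The profile
\[
a(\zeta)=\zeta(\zeta-i)e^{-\pi\zeta^2}
\]
vanishes at $0$ and at $i$. This compensates for the overlap of the lines near the sphere.

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:D}]
Let $\mathcal E$ be a maximal $1/r$-separated subset of the unit sphere, so that $\#\mathcal E\gtrsim r^{n-1}$. For $e\in\mathcal E$ let $f_e$ be the wave packet of Lemma \ref{lem:packet} with profile $a$ and with $b(v)=e^{-\pi|v+rJe/2|^2}$ for $v\in e^\perp$. Write $s_e=e\cdot y/r$, and let $D_e$ be the distance from $y$ to the line $s\mapsto\Gamma(e,s)=r(se-\frac12Je)$. Then
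\[
(P_e^\tau\ast\gamma)(y)=2^{-(n-1)/2}\,e^{-\pi D_e^2/2}\int_\R a(s_e-t+i\tau)\,re^{-\pi r^2t^2}dt .
\]
Since $a(i/2)\ne0$, Lemma \ref{lem:packet} with $z=0$ gives $\|\A_{f_e}\varphi_0\|\gtrsim\sqrt\eps$ for large $r$. Averaging over signs, we find $f=\sum_e\pm f_e$ with
\[
\|\A_f\varphi_0\|^2\ge\sum_e\|\A_{f_e}\varphi_0\|^2\gtrsim\eps\,r^{n-1}.
\]
Since $a(0)=a(i)=0$, we also have
\[
|f(y)|+\eps^{-1}|\tilde f(y)|\lesssim W(y):=\sum_{e\in\mathcal E}\big(|s_e|+r^{-1}\big)e^{-s_e^2-D_e^2}.
\]
It remains to show that $W\lesssim1$, for then a constant multiple of $f$ is admissible in the definition of $\Omega(\eps)$.

If $|s-s_e|\le1/r$ and $e'$ is a unit vector with $|e'-e|<1/(2r)$, then $|y-\Gamma(e',s)|\le D_e+|s_e|+2$. These caps about the points of $\mathcal E$ are disjoint, and each has measure comparable to $r^{1-n}$. The integral of $|s|$ over $|s-s_e|\le1/r$ is comparable to $r^{-1}(|s_e|+r^{-1})$. Therefore
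\[
W(y)\lesssim r^n\int_\R\int_{|e'|=1}|s|\,e^{-|y-\Gamma(e',s)|^2/3}\,de'\,ds .
\]
The matrix $sI-\frac12J$ is $\rho=\sqrt{s^2+1/4}$ times an orthogonal matrix. We may thus replace $\Gamma(e',s)$ by $r\rho e'$ in the inner integral. On each half-line, $|s|\,|ds|=\rho\,d\rho\lesssim\rho^{n-1}d\rho$, because $\rho\ge\frac12$. Polar coordinates now give
\[
W(y)\lesssim r^n\int_{\R^n}e^{-|y-rv|^2/3}dv\lesssim1 .\qedhere
\]
\end{proof}

\end{document}
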